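\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gBF}{\mathfrak{BF}_{\gr}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem*{note}{Note}

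\title[A short proof of the lifting theorem]{A short proof of the lifting theorem for graded Grothendieck groups of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arnone's theorem that, for finite graphs $E$ and $F$ and a commutative unital ring with involution $\ell$, each pointed, order preserving map of Bowen-Franks modules $\gBF(E)\to\gBF(F)$ comes from a unital, graded, diagonal preserving $\ast$-homomorphism $L_\ell(E)\to L_\ell(F)$. The proof starts from the defining relations. It consists of two applications of one lemma on prefix codes, which is proved by inspecting a term of lowest degree. No colimits, cancellation theorems or rigidity theorems are used, and sinks need no separate treatment. We also bound the length of the paths that occur in the lift.
\end{abstract}

\maketitle

\section{Introduction}

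The Leavitt path algebra $L_\ell(E)$ of a finite graph $E$, with coefficients in a commutative unital ring with involution $\ell$, is a $\Z$-graded $\ast$-algebra. Its graded Grothendieck group $K_0^{\gr}(L_\ell(E))$ is a preordered module over the Laurent polynomial ring, pointed by the class $[L_\ell(E)]$. Hazrat \cite{hazrat} made several conjectures about this invariant. His classification conjecture is disproved in a recent preprint of Bilich and Dor-On \cite{bd}. We are concerned with the following one, which is known to be true.

\begin{conj}[{Fullness part of \cite[Conjecture 3]{hazrat}}]\label{conj:full}
If $\ell$ is a field, every pointed, order preserving module map $K_0^{\gr}(L_\ell(E))\to K_0^{\gr}(L_\ell(F))$ is induced by a unital graded homomorphism $L_\ell(E)\to L_\ell(F)$.
\end{conj}

This was proved independently by Arnone \cite{arnone} and Va\v{s} \cite{vas}. Arnone's theorem allows any $\ell$, and its lifts respect the involution and the diagonal subalgebra. It is phrased in terms of the Bowen-Franks module $\gBF(E)$, its order unit $1_E$ and the comparison map $\can\colon\gBF(E)\to K_0^{\gr}(L_\ell(E))$, all recalled in Subsection \ref{subsec:bf}. The purpose of this article is to give a simpler proof of that theorem.

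\begin{thm}[{\cite[Theorem 6.1]{arnone}; Theorem \ref{thm:lift} below}]\label{thm:main}
For finite graphs $E$ and $F$, let $\phi\colon\gBF(E)\to\gBF(F)$ be an order preserving module map with $\phi(1_E)=1_F$. Then some unital, $\Z$-graded, diagonal preserving $\ast$-homomorphism $\varphi\colon L_\ell(E)\to L_\ell(F)$ fits into a commutative square
\[
\begin{tikzcd}[column sep=large]
\gBF(E)\arrow{r}{\phi}\arrow{d}[swap]{\can} & \gBF(F)\arrow{d}{\can}\\
K_0^{\gr}(L_\ell(E))\arrow{r}{K_0^{\gr}(\varphi)} & K_0^{\gr}(L_\ell(F)).
\end{tikzcd}
\]
\end{thm}

Over a field, $\can$ is an isomorphism of pointed preordered modules (\cite[Section 5]{ahls}, \cite[Corollary 5.4]{arcor}), so the theorem contains Conjecture \ref{conj:full}.

The proof in \cite{arnone} presents $\gBF(F)$ as a filtered colimit. At a late enough stage, $\phi$ is encoded by one matrix for the regular vertices and a sequence of matrices for the sinks, and the equations between these matrices are turned into three families of bijections. The diagonal is handled by Carlsen's rigidity theorem for $\ast$-homomorphisms over $\Z$ \cite{carlsen}.

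We know of three other proofs of Conjecture \ref{conj:full}. That of Va\v{s} \cite[Theorem 3.2]{vas} is short, given the theorem that the monoid of graded finitely generated projective $L_\ell(F)$-modules is cancellative \cite[Corollary 5.8]{ahls}. It also allows infinite emitters. Brix, Dor-On, Hazrat and Ruiz \cite[Section 4]{bdhr} treat graphs without sinks, using an intertwining matrix and the bridging bimodule of \cite{art}. Damalerio, Hazrat and Nam \cite{dhn} cover vertex-weighted graphs, using a cancellation theorem and a graded version of Bergman's machinery. All three work over a field, and none addresses the involution or the diagonal.

Our proof needs only the presentations of $L_\ell(E)$, $L_\ell(F)$ and their Bowen-Franks modules. Suppose that two sums of generators $\sigma^kw$ agree in $\gBF(F)$, so that they differ by an integral combination of defining relations. A term of lowest degree in this combination cannot cancel, and so it must be present in one of the two sums. Applying the Cuntz--Krieger relation to that term shortens the combination by one. After finitely many steps the two sums agree term by term. This is Lemma \ref{lem:match}. Applied to the equation $\phi(1_E)=1_F$, it gives the images of the vertices. Applied to the defining relations of $\gBF(E)$, it gives the images of the edges. Paths are never brought to a common length, which is why sinks and negative powers of $\sigma$ cause no extra work.

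Section \ref{sec:prelim} fixes the definitions. The lemma is proved in Section \ref{sec:codes} and the theorem in Section \ref{sec:lift}. Section \ref{sec:size}, which is not needed for the theorem, bounds the size of the lift.

\begin{note}
Several ideas here come from earlier work. The plan of first decomposing the unit and then decomposing each vertex idempotent is that of \cite{vas}. Formulas of the shape \eqref{eq:xe}, built from bijections between sets of paths, are those of \cite{arnone}. Refining prefix codes is standard in the theory of Higman--Thompson groups \cite{higman}. Lemma \ref{lem:match} does the joint work of the confluence lemma \cite[Lemma 4.3]{amp} and of cancellation in the talented monoid (\cite[Corollary 5.8]{ahls}, \cite[Proposition 3.1]{hv}), but uses neither. Its proof is a two-sided form of the classical argument that the state equation decides reachability in an acyclic Petri net; see \cite{murata}. Our contribution is the observation that this induction, run on prefix codes, replaces the structure theory in the earlier proofs and gives Theorem \ref{thm:main} in full.
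\end{note}

\begin{nota}
We put $\Lambda=\Z[\sigma,\sigma^{-1}]$; in \cite{arnone} this ring is written $\Z[\sigma]$. The ring $\ell$ is fixed and $L(E)$ stands for $L_\ell(E)$. For a family of sets $(Y_j)_{j\in J}$, which may overlap, $\coprod_jY_j$ is the set of pairs $(j,\beta)$ with $\beta\in Y_j$.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
A finite graph $E$ has a finite vertex set $E^0$, a finite edge set $E^1$, and source and range maps $s,r\colon E^1\to E^0$. The vertices in $\reg(E)=s(E^1)$ are called \emph{regular}. A \emph{path} $\alpha$ of length $|\alpha|=n\geq1$ is a word $e_1\cdots e_n$ in the edges with $r(e_i)=s(e_{i+1})$ for $i<n$; it goes from $s(\alpha)=s(e_1)$ to $r(\alpha)=r(e_n)$. The paths of length zero are the vertices. We call $\alpha$ a \emph{prefix} of $\beta$ if $\beta=\alpha\mu$ for a path $\mu$ starting at $r(\alpha)$, possibly of length zero. In particular $s(\beta)$ is a prefix of $\beta$. Two paths are \emph{incomparable} if neither is a prefix of the other.

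\subsection{Leavitt path algebras}
The $\ell$-algebra $L(E)$ (see \cite{lpabook,tomforde}) has generators $v$, $e$, $e^\ast$, for $v\in E^0$ and $e\in E^1$, and relations
\begin{align}
&vw=\delta_{v,w}v,\tag{V}\label{V}\\
&s(e)e=e=er(e),\qquad r(e)e^\ast=e^\ast=e^\ast s(e),\tag{E}\label{E}\\
&e^\ast f=\delta_{e,f}r(e),\tag{CK1}\label{CK1}\\
&v=\textstyle\sum_{s(e)=v}ee^\ast\qquad(v\in\reg(E)).\tag{CK2}\label{CK2}
\end{align}
Its unit is $\sum_vv$. The generators $v$, $e$, $e^\ast$ have degrees $0$, $1$, $-1$. The involution is semilinear over that of $\ell$, fixes the vertices and exchanges $e$ with $e^\ast$. Cancelling common initial edges with \eqref{CK1}, we get
\begin{equation}\label{eq:paths}
\alpha^\ast\alpha=r(\alpha),\qquad\alpha^\ast\beta=0\quad\text{if $\alpha$ and $\beta$ are incomparable.}
\end{equation}
The \emph{diagonal} $D(E)$ is the $\ell$-linear span of the elements $\alpha\alpha^\ast$ with $\alpha$ a path. We call $\varphi\colon L(E)\to L(F)$ \emph{diagonal preserving} when it carries $D(E)$ into $D(F)$.

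\subsection{Bowen-Franks modules}\label{subsec:bf}
As an abelian group, $\Lambda^{E^0}$ is free on the \emph{monomials} $\sigma^kv$, with $k\in\Z$ and $v\in E^0$. We call $k$ the \emph{degree} of $\sigma^kv$. The \emph{Bowen-Franks module} is $\gBF(E)=\coker\partial$, where $\partial$ is the $\Lambda$-linear map
\begin{equation}\label{eq:partial}
\partial\colon\Lambda^{\reg(E)}\to\Lambda^{E^0},\qquad\partial(\sigma^kv)=\sigma^kv-\sum_{s(e)=v}\sigma^{k+1}r(e).
\end{equation}
We use the same symbol for a monomial and its class. The positive cone of $\gBF(E)$ consists of the finite, possibly empty, sums of monomials, and $1_E=\sum_vv$. A module map is \emph{order preserving} if it respects positive cones.

The group $K_0^{\gr}(L(E))$ is the Grothendieck group of graded finitely generated projective left modules. It is a $\Lambda$-module via $\sigma[P]=[P(1)]$, where $P(1)_n=P_{n+1}$. An idempotent $p$ of degree zero has a class $[p]=[L(E)p]$, which is additive on orthogonal sums. A unital graded homomorphism $\varphi$ induces a $\Lambda$-linear map $K_0^{\gr}(\varphi)$ sending $[p]$ to $[\varphi(p)]$. For a path $\alpha$, right multiplication by $\alpha$ is an isomorphism $L(E)\alpha\alpha^\ast\to L(E)r(\alpha)$ that raises degrees by $|\alpha|$; its inverse is right multiplication by $\alpha^\ast$. Hence
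\begin{equation}\label{eq:class}
[\alpha\alpha^\ast]=\sigma^{|\alpha|}[r(\alpha)].
\end{equation}
By this and \eqref{CK2}, the rule $v\mapsto[v]$ defines a $\Lambda$-linear map $\can\colon\gBF(E)\to K_0^{\gr}(L(E))$.

\section{Matching prefix codes}\label{sec:codes}

In this section all paths lie in a fixed finite graph $F$.

\begin{defn}
A \emph{(prefix) code} is a finite, possibly empty, set of pairwise incomparable paths. The \emph{weight} of a path $\alpha$ is the monomial $\wt(\alpha)=\sigma^{|\alpha|}r(\alpha)$. For a code $X$ we put
\[
p(X)=\sum_{\alpha\in X}\alpha\alpha^\ast\in D(F),\qquad\wt(X)=\sum_{\alpha\in X}\wt(\alpha)\in\Lambda^{F^0},
\]
and we write $\cl X$ for the class of $\wt(X)$ in $\gBF(F)$.
\end{defn}

For example, $F^0$ is a code with $p(F^0)=1$ and $\cl{F^0}=1_F$. By \eqref{eq:paths}, the summands of $p(X)$ are orthogonal self-adjoint idempotents of degree zero. Thus \eqref{eq:class} gives
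\begin{equation}\label{eq:can}
[p(X)]=\can\cl X.
\end{equation}

If $\alpha\in X$ has regular range, we can \emph{split} $\alpha$, that is, replace it by the paths $\alpha f$ with $f\in s^{-1}(r(\alpha))$. The resulting set $X'$ is a code, since a path comparable with $\alpha f$ is comparable with $\alpha$. By \eqref{CK2} and \eqref{eq:partial},
\begin{equation}\label{eq:split}
p(X')=p(X),\qquad\wt(X')=\wt(X)-\partial(\wt(\alpha)).
\end{equation}
A \emph{refinement} of $X$ is a code obtained from $X$ by zero or more splittings. Refining changes neither $p(X)$ nor $\cl X$.

\begin{lem}\label{lem:match}
Let $X$ be a code, $(Y_j)_{j\in J}$ a finite family of codes and $(k_j)_{j\in J}$ integers such that $\cl X=\sum_j\sigma^{k_j}\cl{Y_j}$. Then there are refinements $X'$ of $X$ and $Y'_j$ of $Y_j$, and a bijection
\[
\theta\colon\coprod_{j\in J}Y'_j\to X'\qquad\text{with}\qquad\wt(\theta(j,\beta))=\sigma^{k_j}\wt(\beta).
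\]
\end{lem}

\begin{proof}
By hypothesis there is $z\in\Lambda^{\reg(F)}$ with
\begin{equation}\label{eq:defect}
\wt(X)-\sum_j\sigma^{k_j}\wt(Y_j)=\partial z.
\end{equation}
We use induction on the sum $\|z\|$ of the absolute values of the coefficients of $z$ in the basis of monomials. If $z=0$, each monomial occurs as often among the $\wt(\alpha)$ with $\alpha\in X$ as among the $\sigma^{k_j}\wt(\beta)$ with $(j,\beta)\in\coprod_jY_j$. So $\theta$ exists without any splitting.

Otherwise, let $m$ be a monomial of least degree among those with nonzero coefficient in $z$, and let $c$ be its coefficient. The vertex of $m$ is regular. By \eqref{eq:partial} and the minimality of the degree, $m$ also has coefficient $c$ in $\partial z$.
\begin{itemize}
\item If $c>0$, then \eqref{eq:defect} forces $m=\wt(\alpha)$ for some $\alpha\in X$. Split $\alpha$. By \eqref{eq:split}, Equation \eqref{eq:defect} now holds with $z-m$ in place of $z$.
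\item If $c<0$, then \eqref{eq:defect} forces $m=\sigma^{k_j}\wt(\beta)$ for some $j$ and some $\beta\in Y_j$. Split $\beta$ in $Y_j$. Now \eqref{eq:defect} holds with $z+m$ in place of $z$.
\end{itemize}
In both cases $\|z\|$ drops by one, and the inductive hypothesis applies.
\end{proof}

\section{Lifting maps of Bowen-Franks modules}\label{sec:lift}

\begin{thm}\label{thm:lift}
For finite graphs $E$ and $F$, let $\phi\colon\gBF(E)\to\gBF(F)$ be an order preserving $\Lambda$-linear map with $\phi(1_E)=1_F$. Then $K_0^{\gr}(\varphi)\circ\can=\can\circ\,\phi$ for some unital, $\Z$-graded, diagonal preserving $\ast$-homomorphism $\varphi\colon L(E)\to L(F)$.
\end{thm}

\begin{proof}
\emph{Step 1: vertices.} As $\phi$ is order preserving, we can write $\phi(v)=\sum_{j\in J_v}\sigma^{k_j}w_j$ for each $v\in E^0$, where $k_j\in\Z$, $w_j\in F^0$ and the $J_v$ are disjoint finite sets. Then
\[
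\cl{F^0}=1_F=\sum_{v\in E^0}\phi(v)=\sum_{v\in E^0}\sum_{j\in J_v}\sigma^{k_j}\cl{\{w_j\}}.
\]
Lemma \ref{lem:match} gives refinements $X$ of $F^0$ and $W_j$ of $\{w_j\}$, and a bijection $\coprod_jW_j\to X$. Let $X_v$ be the image of $\coprod_{j\in J_v}W_j$. Then $\wt(X_v)=\sum_{j\in J_v}\sigma^{k_j}\wt(W_j)$, so
\begin{equation}\label{eq:Xv}
\cl{X_v}=\phi(v).
\end{equation}
Put $p_v=p(X_v)$. Since the $X_v$ partition the code $X$, the $p_v$ are orthogonal self-adjoint idempotents of degree zero, and $\sum_vp_v=p(X)=p(F^0)=1$.

\emph{Step 2: edges.} Fix $v\in\reg(E)$. Applying $\phi$ to the relation $v=\sum_{s(e)=v}\sigma r(e)$ of $\gBF(E)$, we get
\[
\cl{X_v}=\sum_{s(e)=v}\sigma\cl{X_{r(e)}}.
\]
Lemma \ref{lem:match} gives refinements $X'_v$ of $X_v$ and $Y_e$ of $X_{r(e)}$, and a bijection $\theta\colon\coprod_{s(e)=v}Y_e\to X'_v$ such that $\theta(e,\beta)$ has range $r(\beta)$ and length $|\beta|+1$. For $e\in s^{-1}(v)$, define the degree one element
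\begin{equation}\label{eq:xe}
x_e=\sum_{\beta\in Y_e}\theta(e,\beta)\beta^\ast.
\end{equation}
Let $e,f\in s^{-1}(v)$. Using \eqref{eq:paths} in the code $X'_v$ for the first line below, and in the codes $Y_e$ for the second, we obtain
\begin{align*}
p_vx_e&=p(X'_v)x_e=x_e, & x_e^\ast x_f&=\delta_{e,f}\,p(Y_e)=\delta_{e,f}\,p_{r(e)},\\
x_ep_{r(e)}&=x_ep(Y_e)=x_e, & \sum_{s(e)=v}x_ex_e^\ast&=p(X'_v)=p_v.
\end{align*}
Do this for every regular $v$. If $s(e)\neq s(f)$, then $x_e^\ast x_f=x_e^\ast p_{s(e)}p_{s(f)}x_f=0$. Taking adjoints gives the second half of \eqref{E}. Thus the elements $p_v$, $x_e$, $x_e^\ast$ satisfy \eqref{V}, \eqref{E}, \eqref{CK1} and \eqref{CK2}, and there is a unital graded $\ast$-homomorphism $\varphi\colon L(E)\to L(F)$ with $\varphi(v)=p_v$ and $\varphi(e)=x_e$. By \eqref{eq:can} and \eqref{eq:Xv},
\[
K_0^{\gr}(\varphi)(\can(v))=[p(X_v)]=\can\cl{X_v}=\can(\phi(v)).
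\]
The vertices generate $\gBF(E)$ over $\Lambda$, so $K_0^{\gr}(\varphi)\circ\can=\can\circ\,\phi$.

\emph{Step 3: the diagonal.} We have $\varphi(v)\in D(F)$ and $\varphi(e\alpha(e\alpha)^\ast)=x_e\varphi(\alpha\alpha^\ast)x_e^\ast$. By induction on length, it is enough to show that $x_e\gamma\gamma^\ast x_e^\ast\in D(F)$ for each $e\in E^1$ and each path $\gamma$ in $F$. Note that $x_e\beta=\theta(e,\beta)$ for $\beta\in Y_e$. If $\gamma=\beta\mu$ with $\beta\in Y_e$, then $x_e\gamma=\theta(e,\beta)\mu$ is a path and we are done. Otherwise, \eqref{eq:paths} shows that for $\beta\in Y_e$ the element $\beta^\ast\gamma\gamma^\ast$ is $\beta^\ast$ if $\gamma$ is a prefix of $\beta$, and zero if not. Summing over the $\beta\in Y_e$ with prefix $\gamma$, we get
\[
x_e\gamma\gamma^\ast x_e^\ast=\sum_\beta\theta(e,\beta)\beta^\ast x_e^\ast=\sum_\beta\theta(e,\beta)\theta(e,\beta)^\ast\in D(F).\qedhere
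\]
\end{proof}

\begin{ex}
Let $E$ have vertices $v_1,v_2,v_3$, a loop $e_1$ at $v_1$, and edges $e_2\colon v_1\to v_2$ and $e_3\colon v_2\to v_3$. Let $F$ have vertices $w,u$, a loop $f$ at $w$, and an edge $g\colon w\to u$. Since $w=\sigma w+\sigma u$ in $\gBF(F)$, the formulas
\[
\phi(v_1)=\sigma w,\qquad\phi(v_2)=\sigma u,\qquad\phi(v_3)=u
\]
define a map as in the theorem. In Step 1 the difference \eqref{eq:defect} is $\partial w$. We split $w$ in $F^0$ and obtain $X_{v_1}=\{f\}$, $X_{v_2}=\{g\}$ and $X_{v_3}=\{u\}$. In Step 2 the difference at $v_1$ is $\partial(\sigma w)$, so we refine $X_{v_1}$ to $\{ff,fg\}$. At $v_2$ the difference is zero. The lift is given by
\[
\varphi(e_1)=fff^\ast,\qquad\varphi(e_2)=fgg^\ast,\qquad\varphi(e_3)=g.
\]
\end{ex}

\begin{rmk}
The codes and bijections above do not depend on $\ell$. Hence $\varphi$ is obtained by extension of scalars from a unital graded $\ast$-homomorphism over $\Z$ that sends each generator to a sum of elements $\alpha\beta^\ast$. By \cite[Theorem 7.4]{arnone}, such maps are exactly the \emph{tidy} maps of that paper. So our lifts belong to the same class as Arnone's.
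\end{rmk}

\section{The size of a lift}\label{sec:size}

The proof of Lemma \ref{lem:match} shows that $z$ and $\partial z$ have the same terms of lowest degree. Thus $z$ is determined by \eqref{eq:defect}, and the procedure can be run without knowing it: find a monomial of least degree on which the two sides disagree, and split a path that contributes it on the side where it is in excess. This stops after exactly $\|z\|$ splittings, each made at a monomial of $z$. The Note in the introduction of \cite{arnone} points out that no bound is given there on how far one must go in the colimit. For our construction we have the following bound.

\begin{prop}
In the proof of Theorem \ref{thm:lift}, let $N\geq0$ be an upper bound for the exponents $k_j$ of Step 1, and put $d=\#\reg(F)$. If all refinements are produced by the procedure above, then the paths in the codes $X_v$ and $Y_e$ have length at most $N+d$.
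\end{prop}

\begin{proof}
Write $\deg y$ for the largest degree of a monomial occurring in $y$, with $\deg0=-\infty$. We first show that, for $z\in\Lambda^{\reg(F)}$,
\begin{equation}\label{eq:deg}
\deg\partial z\leq n\quad\Longrightarrow\quad\deg z<n+d.
\end{equation}
Write $z=\sum_k\sigma^kz_k$ with $z_k\in\Z^{\reg(F)}$. Let $B$ be the $d\times d$ matrix whose $(w',w)$ entry counts the edges from $w$ to $w'$, for $w,w'\in\reg(F)$. The regular coordinates of $\partial z$ in degree $k+1$ are $z_{k+1}-Bz_k$, and they vanish for $k\geq n$. Hence $z_{n+i}=B^iz_n$ for $i\geq0$. This is zero for large $i$. The kernels of the powers of $B$ on $\Q^d$ are constant from the $d$-th on, so it is zero for all $i\geq d$. This proves \eqref{eq:deg}.

Put $a_v=\sum_{j\in J_v}\sigma^{k_j}w_j\in\Lambda^{F^0}$. In Step 1 the difference \eqref{eq:defect} has degree at most $N$, so every splitting is made at a monomial of degree less than $N+d$. Therefore the paths in $X_v$ have length at most $N+d$, and $\wt(X_v)=a_v-\partial y_v$ with $\deg y_v<N+d$.

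Now let $v$ be regular. Then $a_v-\sum_{s(e)=v}\sigma a_{r(e)}=\partial y$ for some $y$, and $\deg y\leq N+d$ by \eqref{eq:deg}. The element $z$ used in Step 2 is $y-y_v+\sum_{s(e)=v}\sigma y_{r(e)}$, which has degree at most $N+d$. So any path $\beta$ that is split in passing from $X_{r(e)}$ to $Y_e$ satisfies $|\beta|+1\leq N+d$, and the bound for $Y_e$ follows.
\end{proof}

\end{document}
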